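# Look at the null last: a short proof of the Gavrilov–Benjamini–Sarkar theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavrilov, Benjamini and Sarkar proved that their adaptive step-down procedure controls the false discovery rate (FDR) for independent p-values. We prove the full theorem with one observation and one chain of inequalities. A step-down procedure may make its rejections in any order, so a chosen true null can wait until nothing else can be rejected. A single comparison then either rejects it or ends the procedure. The same argument applies when the thresholds depend on the whole set of earlier rejections.

## 1. The theorem and its known proofs

Hypotheses $H_1,\dots,H_m$ have p-values $p_1,\dots,p_m$, with ordered values $p_{(1)}\le\dots\le p_{(m)}$. Let $I_0$ index the true nulls. The *step-down procedure* with critical values $0\le\alpha_1\le\dots\le\alpha_m<1$ rejects the hypotheses with the $R$ smallest p-values, where

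$$R=\max\{r\in\{0,\dots,m\}:\ p_{(j)}\le\alpha_j\text{ for all }1\le j\le r\}.$$

Let $\phi_i=1$ if $H_i$ is rejected and $\phi_i=0$ if it is accepted. With the convention $0/0=0$, used throughout,

$$\mathrm{FDR}=E\sum_{i\in I_0}\frac{\phi_i}{R}.$$

**Theorem 1.** *Suppose that, for each $i\in I_0$, the p-value $p_i$ is independent of $(p_j)_{j\ne i}$ and satisfies $P(p_i\le t)\le t$ for $t\in[0,1]$. If*

$$\frac{\alpha_k}{1-\alpha_k}\le\frac{kq}{m+1-k},\qquad k=1,\dots,m,\tag{1}$$

*then the step-down procedure has $\mathrm{FDR}\le q$.*

Theorem 1.1 of Gavrilov, Benjamini and Sarkar [5] is the case of mutually independent p-values with uniform nulls. Equality in (1) gives the constants $\alpha_k=kq/(m+1-k(1-q))$ of their procedure.

### Previous proofs

- **Gavrilov, Benjamini and Sarkar [5]** start from Sarkar's formula [8] for the FDR as a double sum of probabilities involving order statistics. They apply an identity for deleting one observation, sum by parts, reinsert the observation and telescope.

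- **Benditkis and Janssen [1]** express the FDR, for the constants with equality in (1), through $E[V/\alpha_R]$ and $E[V]$, where $V$ counts false rejections. They bound the first by a positive-dependence inequality and the second by a martingale argument. Their result also covers dependent models not considered here.

- **Döhler, Durand and Roquain [3, Theorem 3.1 and Appendix B.3]** give the simplest previous proof I know. It rests on a lemma, going back to Roquain and Villers [7], that compares the procedure with two auxiliary step-down procedures on $m-1$ p-values. It allows arbitrary null distributions, so the passage from uniform to super-uniform nulls in Theorem 1 is not new.

### What is new

The contribution is the proof in Section 2. It reorders a single run of the procedure, which makes the comparison lemma unnecessary. It uses no cited result, no expansion over the possible values of $R$, and no martingale. Section 3 compares it with the proof in [3].

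Section 4 shows that the saving does not come from a loss of generality. The same argument gives the adaptive step-down bound of [3] and extends it to thresholds that depend on the set of earlier rejections. I am not aware of an earlier statement of this extension.

Several ideas are borrowed. Conditioning on all p-values but one is standard, and trading $\alpha_k$ for the acceptance probability $1-\alpha_k$ is the idea of [5]. That the order of rejections is irrelevant is known for sequentially rejective tests that control the familywise error rate [2]. Using such freedom to make one participant wait is familiar from the analysis of the Gale–Shapley algorithm [4].

## 2. Proof of Theorem 1

**Reject in any order.** Consider the following rule.

> At step $k=1,\dots,m$, reject any one remaining hypothesis whose p-value is at most $\alpha_k$. If there is none, stop.

Whatever choices are made, this rule gives the step-down outcome. Indeed, suppose it makes $r$ rejections. For $j\le r$, the first $j$ rejected p-values are all at most $\alpha_j$, so $p_{(j)}\le\alpha_j$. If $r<m$, the accepted p-values are exactly those exceeding $\alpha_{r+1}$, so $p_{(r+1)}>\alpha_{r+1}$. Thus $r=R$, and the rejected p-values are the $R$ smallest.

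**Look at the null last.** Fix $i\in I_0$. Run the rule, rejecting only hypotheses other than $H_i$ (lowest eligible index first, say), until the first step $k$ at which this is impossible. Then $1\le k\le m$, and $k$ depends only on the other p-values. Now look at $p_i$.

- If $p_i\le\alpha_k$, then $H_i$ is the $k$th rejection. So $\phi_i=1$ and $R\ge k$.
- If $p_i>\alpha_k$, the rule stops. So $\phi_i=0$ and $m-R=m+1-k$.

Let $E_i$ denote expectation given the other p-values. By independence, the first case has conditional probability at most $\alpha_k$, and the second at least $1-\alpha_k$. Therefore

$$E_i\,\frac{\phi_i}{R}\ \le\ \frac{\alpha_k}{k}\ \overset{(1)}{\le}\ q\,\frac{1-\alpha_k}{m+1-k}\ \le\ q\,E_i\,\frac{1-\phi_i}{m-R}.\tag{2}$$

Take expectations and sum over $i\in I_0$. Since exactly $m-R$ hypotheses are accepted,

$$\mathrm{FDR}\ \le\ q\,E\sum_{i\in I_0}\frac{1-\phi_i}{m-R}\ \le\ q.\qquad\blacksquare$$

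In words, a true null's expected share of the rejections is at most $q$ times its expected share of the acceptances, and the shares of the acceptances add up to at most one. The proof allows ties and arbitrary dependence among the non-null p-values.

## 3. Comparison with the simplest previous proof

The proof in [3] deletes $p_i$ and runs two further step-down procedures. One uses the critical values $\alpha_1,\dots,\alpha_{m-1}$ and makes $R'$ rejections. The other uses the shifted values $\alpha_2,\dots,\alpha_m$ and makes $R''$ rejections. That proof uses four facts relating the three procedures (see [3, Lemma B.2 and Appendix B.3]):

1. $H_i$ is rejected if and only if $p_i\le\alpha_{R'+1}$.
2. In that case $R=R''+1$.
3. Otherwise $R=R'$.
4. Always $R''\ge R'$.

It then integrates out $p_i$, and uses independence again to reinsert the indicator of $\{p_i>\alpha_{R'+1}\}$.

Our $k$ equals $R'+1$, so both proofs turn on the same threshold. There are two simplifications.

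First, we never determine $R$ when $H_i$ is rejected. It is enough that a run which makes a $k$th rejection makes at least $k$ rejections. This removes the shifted procedure, together with facts 2 and 4.

Second, the run without $H_i$ is the beginning of a run with $H_i$. Facts 1 and 3 then only describe the next step of the rule, and require no comparison of order statistics from different samples. The only combinatorial work left is the first paragraph of Section 2.

The proof also explains condition (1). At the deciding step, $H_i$ becomes either one of at least $k$ rejections or one of exactly $m+1-k$ acceptances. Condition (1) bounds the odds of the first outcome by $q$ times the ratio of these two counts.

## 4. The same proof for set-dependent thresholds

This section is not needed for Theorem 1. The second half of the proof never sorted the p-values, so it also applies to procedures that have no description in terms of order statistics.

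For $S\subseteq\{1,\dots,m\}$ and $i\notin S$, let $t_i(S)$ be a deterministic threshold. Assume the monotonicity condition of Goeman and Solari [6]:

$$t_i(S)\le t_i(T)\qquad\text{whenever }S\subseteq T\text{ and }i\notin T.\tag{3}$$

Start from $S=\varnothing$. As long as some $i\notin S$ has $p_i\le t_i(S)$, add one such $i$ to $S$. Reject the hypotheses in the final set $\mathcal R$, and put $R=|\mathcal R|$.

**Theorem 2.** *Under (3), the set $\mathcal R$ does not depend on the choices made. Suppose that, for each $i\in I_0$, the p-value $p_i$ is independent of $(p_j)_{j\ne i}$, and that $a_i(S)$ are numbers with $P(p_i\le t_i(S))\le a_i(S)<1$ for all $S\not\ni i$. Then*

$$\mathrm{FDR}\ \le\ \max_{S}\ \frac1{|S|+1}\sum_{i\in I_0\setminus S}\frac{a_i(S)}{1-a_i(S)}.\tag{4}$$

*Proof.* Let $T$ be the final set of one run. If $S\subseteq T$ and $j\notin T$, then $p_j>t_j(T)\ge t_j(S)$. So no other run can leave $T$. By symmetry, all runs end in the same set.

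Fix $i\in I_0$, and define

$$w_i(S)=\frac{a_i(S)}{(|S|+1)(1-a_i(S))}\quad\text{if }i\notin S,\qquad w_i(S)=0\quad\text{if }i\in S.$$

Add indices other than $i$ for as long as possible, lowest eligible index first. This produces a set $S$ that depends only on the other p-values. If $p_i\le t_i(S)$, then $\phi_i=1$ and $R\ge|S|+1$. Otherwise the run stops, with $\phi_i=0$ and $\mathcal R=S$. As in (2),

$$E_i\,\frac{\phi_i}{R}\ \le\ \frac{a_i(S)}{|S|+1}\ =\ (1-a_i(S))\,w_i(S)\ \le\ E_i\,w_i(\mathcal R).$$

Taking expectations and summing gives $\mathrm{FDR}\le E\sum_{i\in I_0}w_i(\mathcal R)$, which is at most the right side of (4). $\blacksquare$

**Heterogeneous nulls.** Suppose that $P(p_i\le t)\le F_i(t)$ when $H_i$ is true, and that $F_i(\alpha_k)<1$ for all $i$ and $k$. Take $t_i(S)=\alpha_{|S|+1}$ and $a_i(S)=F_i(\alpha_{|S|+1})$. Writing $A$ for the complement of $S$, we get from (4)

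$$\mathrm{FDR}\le\max_{1\le k\le m}\ \max_{|A|=m+1-k}\ \frac1k\sum_{i\in A}\frac{F_i(\alpha_k)}{1-F_i(\alpha_k)}.$$

This is the adaptive step-down bound of [3, Theorem 3.1].

**Weighted and graphical procedures.** Let $v_i(S)\ge0$ be weights that are nondecreasing in $S$ and satisfy $\sum_{i\notin S}v_i(S)\le1$. Such weights define the sequential Bonferroni procedures of [2, 6]. Define thresholds by

$$\frac{t_i(S)}{1-t_i(S)}=q\,(|S|+1)\,v_i(S).$$

These satisfy (3). Under the assumptions of Theorem 1 on the p-values, (4) with $a_i(S)=t_i(S)$ gives $\mathrm{FDR}\le q$. So every such system of weights yields an FDR-controlling procedure. Holm's weights $v_i(S)=1/(m-|S|)$ yield exactly the Gavrilov–Benjamini–Sarkar procedure.

## References

[1] J. Benditkis and A. Janssen. Finite sample bounds for expected number of false rejections under martingale dependence with applications to FDR. *Electron. J. Statist.* 11 (2017). arXiv:1608.02743.

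[2] F. Bretz, W. Maurer, W. Brannath and M. Posch. A graphical approach to sequentially rejective multiple test procedures. *Statist. Med.* 28 (2009), 586–604.

[3] S. Döhler, G. Durand and E. Roquain. New FDR bounds for discrete and heterogeneous tests. *Electron. J. Statist.* 12 (2018). Numbering refers to the preprint *Improving the Benjamini–Hochberg procedure for discrete tests*, arXiv:1706.08250.

[4] L. E. Dubins and D. A. Freedman. Machiavelli and the Gale–Shapley algorithm. *Amer. Math. Monthly* 88 (1981), 485–494.

[5] Y. Gavrilov, Y. Benjamini and S. K. Sarkar. An adaptive step-down procedure with proven FDR control under independence. *Ann. Statist.* 37 (2009), 619–629. arXiv:0903.5373.

[6] J. J. Goeman and A. Solari. The sequential rejection principle of familywise error control. *Ann. Statist.* 38 (2010). arXiv:1211.3313.

[7] E. Roquain and F. Villers. Exact calculations for false discovery proportion with application to least favorable configurations. *Ann. Statist.* 39 (2011). arXiv:1002.2845.

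[8] S. K. Sarkar. Some results on false discovery rate in stepwise multiple testing procedures. *Ann. Statist.* 30 (2002), 239–257.
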